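# A short proof of the factorial growth law for formal center manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sum\phi_nx^n$ be the formal center manifold of a planar analytic saddle-node of Poincaré rank one, in the standard scaling and with formal invariant $\alpha$. We give a one-page proof that $(-1)^n\phi_n/\Gamma(n+\alpha)$ converges. This is the main theorem of Kristiansen's paper *Improved Gevrey-1 estimates of formal series expansions of center manifolds*. The proof consists of one substitution, one induction and a telescoping sum. The same norm gives an elementary proof that the limit vanishes exactly when the series converges.

## 1. Introduction

### The theorem

The center manifold of the saddle-node $\dot x=x^2$, $\dot y=-(1+ax)y+f(x,y)$ satisfies

$$
x^2y'+(1+ax)y=f(x,y),\qquad f(0,0)=f_y(0,0)=f_{xy}(0,0)=0. \tag{1}
$$

Here $a\in\mathbb C$ and $f$ is analytic at the origin. Equation (1) has a unique formal solution $\phi=\sum_{n\ge1}\phi_nx^n$, because comparing coefficients of $x^n$ expresses $\phi_n$ through $\phi_1,\dots,\phi_{n-1}$. In particular, $\phi_1=f_x(0,0)$. Put

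$$
\alpha=a-f_x(0,0)\,f_{yy}(0,0).
$$

The linearization of (1) along $\phi$ is $x^2z'+(1+\alpha x+O(x^2))z=0$, so $\alpha$ is the formal invariant of the saddle-node.

**Theorem 1.** *For every equation (1), the limit*

$$
S=\lim_{n\to\infty}\frac{(-1)^n\phi_n}{\Gamma(n+\alpha)}
$$

*exists and is finite. It is real if $a$ and $f$ are real.*

For real data this is Theorem 1.1 of Kristiansen [7], which writes $a$ for the formal invariant. One does have $a=\alpha$ when $f_x(0,0)=0$, and this can always be arranged by the shift $y\mapsto y-\phi_1x$, which changes no $\phi_n$ with $n\ge2$. Without such a normalization, the formula printed in [7] needs $\alpha$ in place of $a$. Section 4 gives an example and determines exactly when the printed formula holds.

### Previous proofs

The proofs I know for a general analytic nonlinearity all pass through the Borel plane.

* Costin and Kruskal [6, Proposition 1] obtained a full large-order expansion, in terms of Stokes constants, for nonresonant rank-one systems in prepared form. Its scalar case contains Theorem 1. They also noted that the series converges when all Stokes constants vanish. Their proof rests on Costin's analysis [4] of the continuation and singularities of the Borel transform. For Écalle's resurgent treatment of the saddle-node, see Sauzin [10].
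* Kristiansen [7, Sections 2–5] gave a direct proof. He reduces to a normal form and solves a convolution equation in a norm adapted to the Borel singularity. This yields a bound that is too large by a factor $n$, which he then improves using estimates for convolutions of gamma functions.

Arguments that work only with coefficients were known under restrictions.

* Costin and Kruskal [5] treated first-order equations with polynomial nonlinearity.
* Merle, Raphaël, Rodnianski and Szeftel [9] treated a specific equation arising from compressible fluids.
* Kristiansen and Szmolyan [8] treated the case where $a>-2$ and the $y$-dependent part of $f$ is sufficiently small.

Bender [1] and Borinsky [3] developed an elementary calculus for composing factorially divergent series whose asymptotics are already known.

### What is new

The contribution is the proof in Section 2, which treats all $a$ and $f$ at once. It uses no Borel transform, prior Gevrey bound, Stirling formula, gamma convolution estimate or bootstrap. It rests on two observations.

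1. After writing $\phi=\phi_1x+\phi_2x^2+\phi_3x^3+x^4u$, the unknown enters the right-hand side only through $x^2u$.
2. Take weights that are geometric up to an index $N$ and follow the gamma function afterwards. Their $\ell^1$ norm is submultiplicative. Solving the linear equation maps weighted $\ell^1$ to weighted $\ell^\infty$, and multiplication by $x^2$ maps back to $\ell^1$ with norm $O(1/N)$.

The final telescoping identity is the one used in [7, 8, 9]. Weighted $\ell^1$ algebras are classical, and log-convexity of factorial weights is also used in [3]. Gaining smallness from a large parameter in the norm is familiar from the Borel-plane arguments of [2, 4]. No result of these papers is used below.

## 2. Proof of Theorem 1

We write $p_n$ for the coefficient of $x^n$ in a formal series $p$.

**Step 1: a substitution.** Let $P=\phi_1x+\phi_2x^2+\phi_3x^3$ and write $\phi=P+x^4u$. There are convergent series $A,B,C$ such that

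$$
\begin{aligned}
f(x,P)-x^2P'-(1+ax)P&=x^4A(x),\\
f(x,P+z)-f(x,P)&=\bigl((a-\alpha)x+x^2B(x)\bigr)z+z^2C(x,z).
\end{aligned}
$$

The first identity holds because $P\equiv\phi \pmod{x^4}$. The second is Taylor's formula, since $f_y(x,P)=f_{yy}(0,0)\phi_1x+O(x^2)$. Put $z=x^4u$ and divide (1) by $x^4$ to get

$$
x^2u'+\bigl(1+(\alpha+4)x\bigr)u=h(x,x^2u),
$$

where

$$
h(x,v)=A(x)+B(x)v+v^2C(x,x^2v)=\sum_{k,l\ge0}h_{kl}x^kv^l
$$

is convergent. With $c=\alpha+3$ and $g=h(x,x^2u)$, this says

$$
u_0=g_0,\qquad u_n+(n+c)u_{n-1}=g_n\quad(n\ge1). \tag{2}
$$

**Step 2: the weights.** Choose $r>0$ with $M:=\sum|h_{kl}|r^{k+l}<\infty$. Take any integer $N>2|c|$ with $Nr\ge\max(2,8M)$, and set

$$
\rho_j=|\max(j,N)+c|,\qquad w_n=\rho_1\cdots\rho_n,\qquad \|p\|_n=\sum_{j=0}^n\frac{|p_j|}{w_j},
$$

with $w_0=1$. If $0\le j\le k$ and $k\ge N$, then

$$
|k+c|^2-|j+c|^2=(k-j)(k+j+2\operatorname{Re}c)\ge0.
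$$

So $\rho_j\ge|j+c|$, and the sequence $(\rho_j)$ is nondecreasing. The latter gives $w_{i+j}\ge w_iw_j$, and hence

$$
\|pq\|_n\le\|p\|_n\|q\|_n. \tag{3}
$$

Also $\rho_j\ge\frac12\max(j,N)$, so

$$
\|x\|_n\le\frac2N\le r,\qquad 
\sum_{j\ge1}\frac1{\rho_j^2}\le\frac4N+\sum_{j>N}\frac4{j^2}\le\frac8N. \tag{4}
$$

**Step 3: the induction.** By (2) and $|j+c|\le\rho_j$,

$$
\frac{|u_j|}{w_j}\le\frac{|u_{j-1}|}{w_{j-1}}+\frac{|g_j|}{w_j}\qquad(j\ge1).
$$

Thus $|u_j|/w_j\le\|g\|_j$ for all $j\ge0$. By (4), for $n\ge2$,

$$
\|x^2u\|_n=\sum_{j=0}^{n-2}\frac{|u_j|}{w_j}\,\frac1{\rho_{j+1}\rho_{j+2}}\le\frac8N\,\|g\|_{n-2}. \tag{5}
$$

We claim that

$$
\|x^2u\|_n\le r\quad\text{and}\quad\|g\|_n\le M\qquad\text{for all }n\ge0. \tag{6}
$$

The first bound is trivial for $n=0,1$. For $n\ge2$ it follows from (5) and the second bound at $n-2$, since $8M/N\le r$. The second bound at $n$ follows from the first, by (3) and (4):

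$$
\|g\|_n\le\sum_{k,l}|h_{kl}|\,\|x\|_n^k\,\|x^2u\|_n^l\le M.
$$

This proves (6).

**Step 4: telescoping.** The function $1/\Gamma$ is entire and satisfies $z/\Gamma(z+1)=1/\Gamma(z)$. Multiply (2) by $(-1)^n/\Gamma(n+c+1)$ and sum:

$$
\frac{(-1)^nu_n}{\Gamma(n+c+1)}=\sum_{j=0}^n\frac{(-1)^jg_j}{\Gamma(j+c+1)}. \tag{7}
$$

For $j\ge N$ the ratio $w_j/|\Gamma(j+c+1)|$ is constant, and $\sum_j|g_j|/w_j\le M$ by (6). So the series on the right of (7) converges absolutely.

The left side of (7) equals $(-1)^{n+4}\phi_{n+4}/\Gamma(n+4+\alpha)$, so the limit $S$ exists. If $a$ and $f$ are real, then so are $\alpha$, all the $\phi_n$, and $S$. $\qquad\blacksquare$

## 3. A complement: when the limit vanishes

Question I of [7] asks whether $S=0$ forces $\phi$ to converge. A positive answer can be extracted from the Borel-plane theory in [4, 6]. The weights above give a direct proof. As in the linear case treated in [8], the starting point is that $S=0$ turns the partial sum in (7) into a tail.

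**Theorem 2.** *The series $\phi$ converges if and only if $S=0$.*

*Proof.* If $\phi$ converges, then $S=0$, because $|\Gamma(n+\alpha)|$ grows faster than any exponential.

Conversely, suppose $S=0$. Keep the notation of Section 2, with $r$ so small that also $L:=\sum l\,|h_{kl}|r^{k+l-1}<\infty$. We will take $N$ large. Put $R=\rho_1=|N+c|$ and define

$$
\|p\|=\sum_{n\ge0}\frac{|p_n|}{w_n},\qquad \|p\|_*=\sum_{n\ge0}\frac{|p_n|}{R^n}.
$$

The series of finite norm form Banach algebras $\mathcal A$ and $\mathcal A_*$, respectively. Every element of $\mathcal A_*$ is a convergent series. Since $w_n\ge R^n$, we have $\|p\|\le\|p\|_*$.

For $j\le n$ let $\pi(j,n)=\prod_{i=j+1}^n(-i-c)$. Then $|\pi(j,n)|\le w_n/w_j$, with equality when $j\ge N$. For $p\in\mathcal A$ define a series $Tp$ by

$$
(Tp)_n=
\begin{cases}
\displaystyle\sum_{j\le n}\pi(j,n)\,p_j,& n<N,\\[2ex]
\displaystyle-\sum_{j>n}\frac{p_j}{\pi(n,j)},& n\ge N.
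\end{cases}
$$

Then $u=Tg$. For $n<N$ this follows from (2), and for $n\ge N$ it follows from (7) and $S=0$.

We show that $x^2T$ has norm $O(1/N)$ on both algebras. On $\mathcal A$ we have $|(Tp)_n|\le w_n\|p\|$, so $\|x^2Tp\|\le8\|p\|/N$ as in (5).

On $\mathcal A_*$ it suffices to test monomials. If $j<N$, then

$$
\frac{\|Tx^j\|_*}{\|x^j\|_*}=\sum_{j\le n<N}\frac{|\pi(j,n)|}{R^{n-j}}\le N.
$$

If $j\ge N$, then

$$
\frac{\|Tx^j\|_*}{\|x^j\|_*}=\sum_{N\le n<j}\frac{R^{j-n}}{|\pi(n,j)|}
\le\sum_{k\ge1}\Bigl(\frac R{\rho_{N+1}}\Bigr)^k=\frac R{\rho_{N+1}-R}=O(N),
$$

because $\rho_{N+1}-R=|N+1+c|-|N+c|\to1$. Multiplication by $x^2$ contributes a factor $R^{-2}\le4/N^2$, which gives the bound $O(1/N)$.

In either algebra, $v\mapsto h(x,v)$ is bounded by $M$ and is $L$-Lipschitz on the closed ball of radius $r$. So for large $N$ the map

$$
v\longmapsto x^2\,T\,h(x,v)
$$

is a contraction of each of these two balls into itself. By (6) and $u=Tg$, its unique fixed point in the ball of $\mathcal A$ is $x^2u$. Its fixed point in the ball of $\mathcal A_*$ also lies in the ball of $\mathcal A$, so the two coincide. Hence $x^2u\in\mathcal A_*$, and $\phi$ converges. $\qquad\blacksquare$

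## 4. The coefficient $a$ and the invariant $\alpha$

The hypotheses in (1), which are those printed in [7], do not force $a=\alpha$. Consider

$$
x^2y'+y=x-y^2,
$$

where $a=0$ and $\alpha=2$. The numbers $b_n=(-1)^{n-1}\phi_n$ satisfy $b_1=1$ and

$$
b_n=(n-1)b_{n-1}+\sum_{j=1}^{n-1}b_jb_{n-j}\qquad(n\ge2).
$$

They are positive, so $b_n\ge nb_{n-1}$ and $b_n\ge n!$. Thus $|\phi_n|/\Gamma(n+a)\ge n$, and there is no finite limit with $a$ in place of $\alpha$.

The discrepancy enters in the proof of [7, Lemma 2.1]. Translating $y$ there creates a term $f_x(0,0)f_{yy}(0,0)\,xy$, which must be absorbed into $a$.

In general, take real data and put $d=f_x(0,0)f_{yy}(0,0)=a-\alpha$. Since $\Gamma(n+\alpha)/\Gamma(n+a)\sim n^{-d}$, the sequence $(-1)^n\phi_n/\Gamma(n+a)$ behaves as follows.

* If $d=0$, it tends to $S$, by Theorem 1.
* If $d>0$, it tends to $0$, by Theorem 1.
* If $d<0$ and $\phi$ converges, it trivially tends to $0$.
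* If $d<0$ and $\phi$ diverges, it is unbounded, by Theorems 1 and 2.

So Section 2 proves the theorem of [7] for every equation (1), with the formal invariant in the exponent as intended there. It also gives the literally printed formula in every case where that formula is true.
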